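# Hypersurface orbital varieties in $\mathfrak{sl}_n$ and Capelli minors

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** The orbit method seeks to realize the geometry of coadjoint orbits by representations. For highest weight modules the relevant geometric objects are the orbital varieties, and the passage from variety to module is called quantization. Joseph and Melnikov [JM] carried it out for those orbital varieties of $\mathfrak{sl}_n(\mathbb C)$ that are hypersurfaces in the nilradical of a parabolic subalgebra.

We give a short proof of their theorem, in which one minor is used twice. With commuting entries it gives the equation of the variety. With entries in the enveloping algebra it gives the relation defining the module.

**1.2.** Write $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ as usual, and view $S(\mathfrak n^-)$ as the algebra of polynomial functions on $\mathfrak n$. An *orbital variety* is an irreducible component $\mathcal V$ of $\mathcal O\cap\mathfrak n$, where $\mathcal O$ is a nilpotent orbit. It is a *hypersurface orbital variety* if it has codimension one in the nilradical $\mathfrak m$ of a standard parabolic subalgebra. A module generated by a highest weight vector $v$ is a *strong quantization* of $\mathcal V$ if
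$$\operatorname{gr}\operatorname{Ann}_{U(\mathfrak n^-)}v=I(\overline{\mathcal V}),$$
where gr refers to the degree filtration.

**1.3.** We prove the following three results of [JM].

- **(A)** The hypersurface orbital varieties in $\mathfrak m$ have the equations conjectured by Benlolo and Sanderson [BS]. This is [JM, 2.19] and Theorem 2.4 below.
- **(B)** Each of them is strongly quantized by a simple module with an explicit integral highest weight. This is [JM, 4.3] and Theorem 4.7 below.
- **(C)** The annihilator of this module is a maximal ideal. This is [JM, 4.6] and Theorem 4.8 below.

Each hypersurface corresponds to a pair of diagonal blocks of equal size. In [JM] the highest weight is written out when these are the first and last blocks. We recover that weight and treat all pairs at once.

**1.4.** In [JM] the hypersurfaces are first listed by means of the Robinson–Schensted correspondence. The conjectured equation is then shown to be semi-invariant, to vanish on the right variety and to be irreducible, by three separate computations. Statement (B) uses Jantzen's sum formula and the linear independence of characteristic polynomials, and (C) uses a projectivity criterion in parabolic category $\mathcal O$.

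The argument of [JM, 4.3] also invokes the irreducibility of associated varieties in type $A$, to which Williamson [W] has since found a counterexample. The combinatorial proof of irreducibility in [JM, 3.15] does not depend on that assertion.

Fittouhi and Joseph later obtained the irreducibility and the number of the equations by constructing a Weierstrass section [FJ1, 5.2.6, 5.3]. They identified the zero sets again in [FJ2, 2.6]. None of the results mentioned in this paragraph is used below.

**1.5.** Our proof of (A) starts from the list of monomials of the equation. Semi-invariance follows because the corner minor has larger degree than every other minor of its size. Irreducibility follows because the rows and columns cannot be shared out between two factors. The open orbit in $\mathfrak m$ then shows that there are no other hypersurfaces.

For (B) we observe that, on a hyperplane of weights, all Capelli minors of the relevant size except the corner one kill the generator of a generalized Verma module. The corner minor therefore yields a singular vector, and the quotient by it is a strong quantization. At one integral weight, a lemma on polynomial interpolation shows that no highest weight module with the same central character has smaller Gelfand–Kirillov dimension. This gives both simplicity and (C).

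**1.6.** Several ingredients are known, although we include their proofs.

- The open orbit is Richardson's, and the representative in 2.2 is that of [BHRR]. Its use in 3.4 is standard for prehomogeneous spaces [SK]. For 2.3 compare [FJ1, 2.3].
- The degree and weight of the equation are in [BS]. The description of its monomials by disjoint lines is used throughout [FJ1, FJ2].
- Lemma 4.1 is classical, and we prove it by the exterior calculus found for instance in [IU]. Oshima [O] used Capelli minors to generate the annihilators of scalar generalized Verma modules. Determinantal singular vectors go back to Carter and Lusztig [CL].
- The existence of the singular vector in 4.3 is also a case of Matumoto's elementary homomorphisms [Ma, 2.3.1], which are obtained by reduction to maximal parabolics.
- Lemma 4.5 is a form of the degree bound for functions on a symmetric group orbit in [GP]. The resulting inequality 4.6 can also be deduced from the Robinson–Schensted description of Gelfand–Kirillov dimension; see [BX].

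For (A) and (B) we quote only textbook material and the facts recalled in 2.3. For (C) we also use three general theorems on primitive ideals, stated in 4.8.

## 2. Preliminaries and statement of the Benlolo–Sanderson conjecture

**2.1.** We work with $\mathfrak g=\mathfrak{gl}_n$ and $G=GL_n$. The centre acts by scalars on all our modules, so the results pass to $\mathfrak{sl}_n$. Let $e_{ab}$ be the matrix units, let $\mathfrak n$ consist of the strictly upper triangular matrices, and let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\mathfrak h^*$. Put $\rho=(n-1,\dots,1,0)$, and write $[a,b]=\{a,a+1,\dots,b\}$.

Cut $[1,n]$ into consecutive intervals $C_1,\dots,C_l$, called *blocks*, of sizes $c_1,\dots,c_l$. Write $a\prec b$ if $a$ lies in an earlier block than $b$. Write $\operatorname{pos}(a)=r$ if $a$ is the $r$-th element of its block. Let $P$ be the group of invertible block upper triangular matrices and $\mathfrak p=\mathfrak l\oplus\mathfrak m$ its Lie algebra. The nilradical $\mathfrak m$ is spanned by the $e_{ab}$ with $a\prec b$, and its opposite $\mathfrak m^-$ by the corresponding $e_{ba}$.

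The trace form gives a $P$-equivariant identification of $S(\mathfrak g/\mathfrak p)=S(\mathfrak m^-)$ with $\mathbb C[\mathfrak m]$. For $a\prec b$, let $x_{ba}$ denote $e_{ba}$ viewed in this algebra. It is the function $y\mapsto y_{ab}$ and has weight $\varepsilon_b-\varepsilon_a$.

A *semi-invariant* is a non-zero function spanning a $P$-stable, or equivalently $\mathfrak p$-stable, line. Its weight is an integer combination of the characters
$$\chi_s=\sum_{a\in C_s}\varepsilon_a .$$

**2.2.** Recall that the centralizer of a nilpotent matrix of Jordan type $\pi$ has dimension $\sum_r(\pi^*_r)^2$, where $\pi^*$ is the dual partition.

**Lemma.** *(i) Two semi-invariant rational functions on $\mathfrak m$ of the same weight are proportional.*

*(ii) If $\sum_s\eta_s\chi_s$ is the weight of a semi-invariant polynomial, then $\sum_{s:\,c_s=r}\eta_s=0$ for every $r$.*

**Proof.** Let $R_r=\{a:\operatorname{pos}(a)=r\}$. Let $y_0\in\mathfrak m$ be the sum of the $e_{ab}$ for which $a<b$ are consecutive elements of some $R_r$. Its Jordan blocks have sizes $|R_r|$, so the dual partition has parts $c_s$. Its centralizer therefore has dimension $\sum c_s^2=\dim\mathfrak l$. Hence $\dim Py_0\ge\dim\mathfrak m$, and $Py_0$ is open in $\mathfrak m$. This gives (i).

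A semi-invariant polynomial cannot vanish at $y_0$, so its character is trivial on the stabilizer of $y_0$. That stabilizer contains the one-parameter group scaling the basis vectors indexed by $R_r$. Thus $\sum_{s:\,c_s\ge r}\eta_s=0$ for all $r$, and (ii) follows by subtraction. ∎

**2.3.** We use two facts due to Spaltenstein and Steinberg [S1, S2, St].

1. Every component of $\mathcal O\cap\mathfrak n$ has dimension $\frac12\dim\mathcal O$.
2. Orbital varieties are labelled by standard tableaux. In the tableau of $\mathcal V$, the entries $\le b$ fill the diagram whose rows are the Jordan block sizes of the upper left $b\times b$ corner of a generic element of $\mathcal V$.

Let $\operatorname{row}(a)$ be the number of the row containing $a$ in this tableau. If $\mathcal O$ has Jordan type $\pi$, the first fact gives
$$\dim\mathfrak n-\dim\mathcal V=\sum_r\binom{\pi_r^*}{2}=\sum_{a=1}^n(\operatorname{row}(a)-1).\tag{$*$}$$

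**Lemma.** *A closed irreducible subvariety $Z\subset\mathfrak m$ of codimension at most one is the closure of an orbital variety if and only if it is $P$-stable.*

**Proof.** Suppose that a component $\mathcal V$ of $\mathcal O\cap\mathfrak n$ lies in $\mathfrak m$. Then $P\mathcal V$ is an irreducible subset of $\mathcal O\cap\mathfrak n$ containing $\mathcal V$, so it equals $\mathcal V$.

Conversely, let $Z$ be $P$-stable. One of the finitely many nilpotent orbits, say $\mathcal O$, meets $Z$ in a dense subset. For $y\in Z\cap\mathcal O$ we have
$$2\dim Z\le\dim\mathcal O\le\dim G/P+\dim Py\le\dim\mathfrak m+\dim Z\le2\dim Z+1 .$$
Since $\dim\mathcal O$ is even, it equals $2\dim Z$. Hence $Z\cap\mathcal O$ is a component of $\mathcal O\cap\mathfrak n$. ∎

**2.4.** Call $i<j$ a *neighbouring pair* if $c_i=c_j$ and $c_s\neq c_i$ for $i<s<j$. Given such a pair, put
$$c=c_i,\qquad K=C_i\cup\dots\cup C_j,\qquad k=|K|-c,\qquad A_0=K\setminus C_i,\qquad B_0=K\setminus C_j .$$
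Let $X$ be the matrix with entry $x_{ba}$ in row $b$ and column $a$ whenever $a\prec b$, and zeros elsewhere. Let $M(t)$ be the $k\times k$ minor of $X+t\,\mathrm{Id}$ with rows $A_0$ and columns $B_0$. We shall see in 3.1 that it is non-zero.

Define $f=f_{ij}$ to be the coefficient of the lowest power of $t$ occurring in $M(t)$. Equivalently, $f$ is the homogeneous component of highest degree of $M(1)$. Its weight is $-\gamma$, where $\gamma=\gamma_{ij}=\chi_i-\chi_j$.

**Theorem.** *(i) Each $f_{ij}$ is an irreducible semi-invariant.*

*(ii) The zero sets $Z_{ij}\subset\mathfrak m$ of the $f_{ij}$ are distinct, and they are exactly the closures of the orbital varieties of codimension one in $\mathfrak m$. The ideal of $Z_{ij}$ in $S(\mathfrak n^-)$ is generated by $\mathfrak l\cap\mathfrak n^-$ and $f_{ij}$.*

*(iii) In the tableau of $Z_{ij}$, the entry $\max C_j$ lies in row $c+1$, and every other entry $a$ lies in row $\operatorname{pos}(a)$.*

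The tableau in (iii) is the one denoted by $T_{\mathcal I}(j)$ in [JM].

**Example.** For block sizes $(1,2,1)$,
$$M(t)=\begin{vmatrix}x_{21}&t&0\\x_{31}&0&t\\x_{41}&x_{42}&x_{43}\end{vmatrix}=-t(x_{21}x_{42}+x_{31}x_{43})+t^2x_{41}.$$
The hypersurface is $\{y\in\mathfrak m:y^2=0\}$, and its tableau has rows $(1,2)$ and $(3,4)$.

## 3. Proof of the conjecture

**3.1.** Taking the principal submatrix on $K$ respects products of block upper triangular matrices. To prove part (i) of Theorem 2.4 we may therefore assume that $K=[1,n]$, and we do so in 3.1–3.3.

A *line* is a non-empty sequence $a_1\prec\dots\prec a_r$. Its monomial is $x_{a_2a_1}\cdots x_{a_ra_{r-1}}$, which is $1$ when $r=1$. A *system* is a set of $c$ disjoint lines, and its monomial is the product of theirs. A system covers at most $\min(c,c_s)$ points of $C_s$. Call it *full* if equality holds for every $s$.

Call $C_s$ *large* if $c_s\ge c$. We note the following.

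$(*)$ *Any line meeting all the large blocks belongs to a full system.*

Indeed, the other $c-1$ lines can be built one block at a time. In a large block, give each of them one unused point. In any other block there are at most $c-1$ unused points, and we give these to different lines. If $c_s>c$, the same construction yields a full system avoiding any prescribed point of $C_s$.

Put $d=\sum_s\min(c,c_s)-c$.

**Lemma.** *The polynomial $f$ has degree $d$, and its monomials are exactly those of the full systems. Every $k\times k$ minor of $X+\mathrm{Id}$ other than $M(1)$ has degree less than $d$.*

**Proof.** Consider the minor with rows $A$ and columns $B$. Its non-zero terms correspond to the bijections $\sigma:B\to A$ such that, for each $b$, either $\sigma(b)=b$ or $b\prec\sigma(b)$. Start at each of the $c$ points outside $A$ and apply $\sigma$ until a point outside $B$ is reached. This produces a system. The remaining points are permuted by $\sigma$ and none is decreased, so they are fixed.

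In this way the terms correspond bijectively to the systems with initial points $K\setminus A$ and final points $K\setminus B$. Up to sign, each term is the monomial of its system.

The degree of this monomial is the number of points covered, minus $c$. It is at most $d$, with equality exactly for full systems. A full system covers $C_i$ and $C_j$, so these are its sets of initial and final points, and $(A,B)=(A_0,B_0)$. Its lines have at least two points each, so it is determined by its monomial and no cancellation occurs. Finally, full systems exist by $(*)$. ∎

**3.2. Corollary.** *The polynomial $f$ is a semi-invariant.*

**Proof.** The polynomial map $y\mapsto\bigwedge^k(\mathrm{Id}+y)$ from $\mathfrak m$ to $\operatorname{End}\bigwedge^k\mathbb C^n$ is $P$-equivariant, and hence so is each of its homogeneous components. By 3.1, the component of degree $d$ is $y\mapsto f(y)E$ for a fixed matrix unit $E$. Thus
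$$f(pyp^{-1})\,E=f(y)\,pEp^{-1}\qquad(p\in P).$$
Comparing entries at the position of $E$ proves the assertion. ∎

**3.3. Proposition.** *The polynomial $f$ is irreducible.*

**Proof.** Suppose that $f=gh$. Both factors are weight vectors, since $f$ is one. As $f$ has degree at most one in the variables of any given row of $X$, at most one factor involves these variables. Colour each row involved in $f$ by the factor that involves it, and colour the columns likewise. If $x_{ba}$ occurs in $f$, then row $b$ and column $a$ have the same colour.

Let $C_p,C_q$, with $p<q$, be large blocks with no large block between them. Take $a\in C_p$ and $b\in C_q$. By 3.1 and its statement $(*)$, the variable $x_{ba}$ occurs in $f$, and so do $x_{a'a}$ and $x_{ba'}$ whenever $a\prec a'\prec b$. Hence the columns indexed by $C_p\cup\dots\cup C_{q-1}$ and the rows indexed by $C_{p+1}\cup\dots\cup C_q$ all have one colour.

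If $q<j$, then $c_q>c$ because the pair $i,j$ is neighbouring. We claim that row $b$ and column $b$ then have the same colour. Otherwise one factor, say $g$, involves row $b$ but not column $b$. The degree of any monomial of $g$ in row $b$ is then the coefficient of $\varepsilon_b$ in the weight of $g$. So every monomial of $g$, and hence of $f$, contains a variable from row $b$. This is impossible, since some full system avoids $b$.

The colour therefore passes from each pair of consecutive large blocks to the next. All rows have the same colour, and one factor is constant. ∎

**3.4.** We return to general $K$ and prove part (ii). Each $Z_{ij}$ is the closure of an orbital variety by 2.3, 3.2 and 3.3. Its ideal is as stated because $f_{ij}$ is irreducible. The $Z_{ij}$ are distinct because the weights $\gamma_{ij}$ are.

Conversely, by 2.3 the closure of an orbital variety of codimension one in $\mathfrak m$ is the zero set of an irreducible semi-invariant $g$. By 2.2(ii), the weight of $g$ is an integer combination of the $\gamma_{ij}$. By 2.2(i), $g$ is then proportional to a product of integer powers of the $f_{ij}$. Unique factorization shows that $g$ is proportional to one of them.

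**3.5.** It remains to prove part (iii). Let $Z^{(b)}\subset\mathfrak m^{(b)}\subset\mathfrak n^{(b)}$ be the sets of upper left $b\times b$ corners of the elements of $Z_{ij}$, $\mathfrak m$ and $\mathfrak n$. Then $\mathfrak m^{(b)}$ is the nilradical for the truncated blocks, and its codimension in $\mathfrak n^{(b)}$ is $\sum_{a\le b}(\operatorname{pos}(a)-1)$.

If $b\ge\max C_j$, then $Z^{(b)}$ is the zero set of $f$ in $\mathfrak m^{(b)}$. If $b<\max C_j$, then $Z^{(b)}=\mathfrak m^{(b)}$, because every monomial of $f$ contains a variable from row $\max C_j$. In both cases $Z^{(b)}$ is an orbital variety closure for $\mathfrak{gl}_b$, by Lemma 2.3. Its tableau consists of the entries $\le b$ in the tableau of $Z_{ij}$. Formula 2.3$(*)$ now gives
$$\sum_{a\le b}\bigl(\operatorname{row}(a)-\operatorname{pos}(a)\bigr)=\begin{cases}0&\text{if }b<\max C_j,\\1&\text{if }b\ge\max C_j.\end{cases}$$
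Taking successive differences proves (iii), and completes the proof of Theorem 2.4. ∎

## 4. Strong quantization through a Capelli minor

**4.1.** For $z\in\mathbb C$ put $e_{ab}(z)=e_{ab}+z\delta_{ab}\in U(\mathfrak g)$. Given sequences $A=(a_1,\dots,a_k)$ and $B=(b_1,\dots,b_k)$, define the *Capelli minor*
$$D^A_B(z)=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\;e_{a_{\sigma(1)}b_1}(z)\,e_{a_{\sigma(2)}b_2}(z-1)\cdots e_{a_{\sigma(k)}b_k}(z-k+1).$$

**Lemma.** *(i) $D^A_B(z)$ is alternating in $A$ and in $B$.*

*(ii) Suppose that neither $A$ nor $B$ has a repeated entry. Then*
$$[e_{pq},D^A_B(z)]=D^{A'}_B(z)-D^A_{B'}(z),$$
*where $A'$ is $A$ with $q$ changed to $p$, and $B'$ is $B$ with $p$ changed to $q$. A term is omitted if the index to be changed is absent.*

**Proof.** Alternation in $A$ is clear. Let $\xi_1,\dots,\xi_n$ generate an exterior algebra commuting with $U(\mathfrak g)$, and put $\omega_b(z)=\sum_a\xi_ae_{ab}(z)$. For increasing $A$, the minor is the coefficient of $\xi_{a_1}\cdots\xi_{a_k}$ in $\omega_{b_1}(z)\cdots\omega_{b_k}(z-k+1)$. The commutation relations can be written
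$$[e_{pq},e_{ab}(z)]=\delta_{qa}\,e_{pb}(z)-\delta_{pb}\,e_{aq}(z).\tag{$*$}$$
They give
$$\omega_a(z)\omega_b(z)+\omega_b(z)\omega_a(z)=\sum_{p,q}\xi_p\xi_q\,[e_{pa},e_{qb}(z)]=\omega_b(z)\xi_a+\omega_a(z)\xi_b .$$
This says that $\omega_a(z)\omega_b(z-1)=-\omega_b(z)\omega_a(z-1)$, which proves alternation in $B$. Part (ii) follows from $(*)$ and the Leibniz rule. ∎

Thus, up to sign, the minor depends only on the sets $A$ and $B$. Sets are taken in increasing order unless another order is specified.

**4.2.** Fix a neighbouring pair, with the notation of 2.4. For a character $\lambda=\sum_s\lambda_s\chi_s$ of $\mathfrak p$, let
$$N(\lambda)=U(\mathfrak g)\otimes_{U(\mathfrak p)}\mathbb C_\lambda .$$
This module is free over $U(\mathfrak m^-)$ on its canonical generator $v_\lambda$. We impose the condition
$$\lambda_j-\lambda_i=k-1.\tag{H}$$
Put $D=D^{A_0}_{B_0}(-\lambda_i)$.

**Lemma.** *Assume* (H).

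*(i) If $A,B\subset K$ have $k$ elements and $(A,B)\ne(A_0,B_0)$, then $D^A_B(-\lambda_i)\,v_\lambda=0$.*

*(ii) For all $y\in\mathfrak p$, one has $yDv_\lambda=(\lambda-\gamma)(y)\,Dv_\lambda$.*

**Proof.** (i) Suppose first that $B\neq B_0$. Then $B$ contains some $b\in C_j$, which we place last. By (H), the last factor of each term is $e_{ab}-\lambda_j\delta_{ab}$ for some $a\in K$. This kills $v_\lambda$.

Suppose next that $B=B_0$ and $A\ne A_0$. Then $A$ contains some $a\in C_i$. This index also lies in $B$, where we place it first. Let $U'$ be the algebra generated by the $e_{pq}$ with $p,q\in K\setminus\{a\}$. The elements
$$e_{ab}-\lambda_i\delta_{ab}\qquad(b\in K)$$
kill $v_\lambda$, and their span is stable under bracketing with these $e_{pq}$. Hence they kill $U'v_\lambda$. In each term of the minor, the factor with row index $a$ is one of the displayed elements, and every factor to its right lies in $U'$. So each term kills $v_\lambda$.

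(ii) Since $D$ has weight $-\gamma$, it suffices to show that each $e_{pq}\in\mathfrak p$ with $p\ne q$ kills $Dv_\lambda$. If $p,q\in K$, then $e_{pq}Dv_\lambda=[e_{pq},D]v_\lambda$, which vanishes by 4.1 and (i).

The remaining root vectors of $\mathfrak p$ kill $v_\lambda$, and their span is stable under bracketing with the subalgebra $\mathfrak{gl}_K$ spanned by the $e_{ab}$ with $a,b\in K$. They therefore kill $U(\mathfrak{gl}_K)v_\lambda$, which contains $Dv_\lambda$. ∎

**4.3.** The vector $Dv_\lambda$ may be zero. To deal with this we let the parameter $t$ of 2.4 move the weight.

**Proposition.** *Assume* (H). *There is an element $u\in U(\mathfrak m^-)$ with $\operatorname{gr}u=f$ such that $\mathfrak p$ acts on $uv_\lambda$ by the character $\lambda-\gamma$.*

**Proof.** Put $\lambda(t)=\lambda+t\sum_{i<s<j}\chi_s$. All these weights satisfy (H), with the same element $D$. Using $U(\mathfrak g)=U(\mathfrak m^-)\otimes U(\mathfrak p)$, write
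$$Dv_{\lambda(t)}=u(t)\,v_{\lambda(t)},\qquad u(t)\in U(\mathfrak m^-)[t].$$

Give $t$ degree one, so that $u(t)$ has degree at most $k$. The symbol of $D$ is the ordinary minor $\det(e_{ab})_{a\in A_0,\,b\in B_0}$. To obtain the symbol of $u(t)$ in degree $k$, replace $e_{aa}$ in this minor by $t$ for $a\in A_0\cap B_0$, and replace the other entries lying in $\mathfrak p$ by zero. The result is $M(t)$. Hence $u(t)\neq0$.

Write $u(t)=t^r\tilde u(t)$ with $u:=\tilde u(0)\ne0$. By 4.2, the algebra $\mathfrak p$ acts on $\tilde u(t)v_{\lambda(t)}$ by $\lambda(t)-\gamma$ whenever $t\neq0$. When each $N(\lambda(t))$ is identified with $U(\mathfrak m^-)$, these equations are polynomial in $t$. They therefore hold at $t=0$ as well.

The degree filtration of $N(\lambda)$ is $\mathfrak p$-stable, with associated graded module $S(\mathfrak g/\mathfrak p)\otimes\mathbb C_\lambda$. Thus $\operatorname{gr}u$ is a semi-invariant of weight $-\gamma$. By 2.2(i) and 3.2, it equals $f$ after rescaling $u$. ∎

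**Example.** Take block sizes $(1,2,1)$ and the weight $\lambda$ with coordinates $(-2,-1,-1,0)$. Then
$$u(t)=-t\,\bigl(e_{21}e_{42}+e_{31}e_{43}+(1-t)e_{41}\bigr).$$
So $Dv_\lambda=0$, and the singular vector is $(e_{21}e_{42}+e_{31}e_{43}+e_{41})v_\lambda$.

**4.4.** By 4.3, the subspace $U(\mathfrak m^-)uv_\lambda$ is a submodule of $N(\lambda)$ isomorphic to $N(\lambda-\gamma)$. Let $V(\lambda)$ be the quotient.

**Corollary.** *For every $\lambda$ satisfying* (H), *the module $V(\lambda)$ is a strong quantization of the orbital variety with closure $Z_{ij}$.*

**Proof.** The decomposition $U(\mathfrak n^-)=U(\mathfrak m^-)\oplus U(\mathfrak n^-)(\mathfrak l\cap\mathfrak n^-)$ respects the degree filtration. The annihilator of the highest weight vector of $V(\lambda)$ is
$$U(\mathfrak m^-)u\oplus U(\mathfrak n^-)(\mathfrak l\cap\mathfrak n^-).$$
Since $S(\mathfrak m^-)$ is a domain, the associated graded ideal is $S(\mathfrak m^-)f\oplus S(\mathfrak n^-)(\mathfrak l\cap\mathfrak n^-)$. This is $I(Z_{ij})$ by Theorem 2.4. ∎

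**4.5.** We now look for a weight at which $V(\lambda)$ is simple. Given $\theta\in\mathbb Z^n$, let $z_1,z_2,\dots$ be its distinct coordinates, numbered so that their multiplicities satisfy $m_1\ge m_2\ge\cdots$. Put
$$\kappa(\theta)=\sum_{p<q}\min(m_p,m_q).$$

**Lemma.** *For each non-empty subset $\Omega$ of the orbit $S_n\theta$, some polynomial of degree at most $\kappa(\theta)$ is non-zero at exactly one point of $\Omega$.*

**Proof.** We use induction on $n$, the case $n=1$ being trivial. Let $q$ be the largest index for which $z_q$ is the first coordinate of a point of $\Omega$. The polynomial $\nu\mapsto\prod_{p<q}(\nu_1-z_p)$ has degree $q-1$. On $\Omega$ it is non-zero exactly at the points with $\nu_1=z_q$.

Delete the first coordinate of these points. This lowers $m_q$ by one, and so lowers $\kappa$ by at least $q-1$. Now multiply by the polynomial in the remaining coordinates given by the induction hypothesis. ∎

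**4.6.** Let $L$ be generated by a highest weight vector $v\ne0$. Its Gelfand–Kirillov dimension $\operatorname{Dim}L$ is the Krull dimension of the algebra
$$\operatorname{gr}L=S(\mathfrak n^-)/\operatorname{gr}\operatorname{Ann}_{U(\mathfrak n^-)}v .$$
This algebra has the same formal character as $L$, up to a shift.

**Proposition.** *If the highest weight of $L$ lies in $S_n\theta-\rho$, then $\operatorname{Dim}L\ge\dim\mathfrak n-\kappa(\theta)$.*

**Proof.** The character of $L$ is an integer combination of those of the Verma modules with the same central character [H, Ch. 1]. Thus
$$\operatorname{ch}L=\frac{\sum_{\nu\in S_n\theta}a_\nu e^{\nu-\rho}}{\prod_{\alpha>0}(1-e^{-\alpha})},$$
where the $a_\nu$ are not all zero.

Let $h\in\mathfrak h$ have strictly decreasing integer entries. Then $-h$ defines a positive grading of $\operatorname{gr}L$. Up to a power of $q$, its Hilbert series is
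$$\frac{\sum_\nu a_\nu q^{-\nu(h)}}{\prod_{\alpha>0}(1-q^{\alpha(h)})}.$$
The order of the pole at $q=1$ is the Krull dimension. Substituting $q=e^{-t}$, we see that $\sum_\nu a_\nu e^{t\nu(h)}$ vanishes at $t=0$ to order $r_0:=\dim\mathfrak n-\operatorname{Dim}L$. Hence
$$\sum_\nu a_\nu\,\nu(h)^r=0\qquad(0\le r<r_0).$$

Such $h$ are Zariski dense in $\mathfrak h$, and powers of linear forms span the polynomials. So $\sum_\nu a_\nu F(\nu)=0$ for every polynomial $F$ of degree less than $r_0$. Lemma 4.5, applied to $\Omega=\{\nu:a_\nu\ne0\}$, now gives $r_0\le\kappa(\theta)$. ∎

**4.7.** Define an integral weight $\mu$ as follows. Along each block the coordinates of $\mu+\rho$ decrease in steps of one, and the first coordinate in $C_s$ is
$$c\quad\text{if }s=i,\qquad\qquad\max(c,c_s)-1\quad\text{if }s\ne i .$$
Then $\mu=\sum_s\mu_s\chi_s$ is a character of $\mathfrak p$. Since $\min C_j-\min C_i=k$, comparison of the first coordinates in $C_i$ and $C_j$ gives $\mu_i-\mu_j+k=1$. Thus $\mu$ satisfies (H).

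**Theorem.** *The module $V(\mu)$ is simple. Consequently every hypersurface orbital variety of $\mathfrak{sl}_n$ is strongly quantized by a simple module with integral highest weight.*

**Proof.** Put $\Delta(r)=[c-r,c-1]$ for $0\le r\le c$, and $\Delta(r)=[0,r-1]$ for $r\ge c$. The set $\Delta(r)$ has $r$ elements and increases with $r$. For $s\neq i,j$, the coordinates of $\mu+\rho$ on $C_s$ form $\Delta(c_s)$. Those on $C_i$ and $C_j$ form $[1,c]$ and $[0,c-1]$, which we may regroup as $\Delta(c+1)$ and $\Delta(c-1)$.

The coordinates are now distributed into sets that are totally ordered by inclusion. For two distinct values, the smaller multiplicity is therefore the number of these sets containing both. Hence
$$\kappa(\mu+\rho)=\binom{c+1}2+\binom{c-1}2+\sum_{s\ne i,j}\binom{c_s}2=1+\sum_s\binom{c_s}2=1+\dim\mathfrak n-\dim\mathfrak m .$$
By 4.6 and 4.4, every non-zero highest weight module $L$ with the central character of $V(\mu)$ satisfies
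$$\operatorname{Dim}L\ge\dim\mathfrak m-1=\operatorname{Dim}V(\mu).\tag{$*$}$$

Suppose that $L$ is the quotient of $V(\mu)$ by a non-zero proper submodule. Then $\operatorname{gr}L$ is a proper quotient of the domain $\operatorname{gr}V(\mu)=\mathbb C[Z_{ij}]$, so it has smaller Krull dimension. This contradicts $(*)$. Hence $V(\mu)$ is simple, and the last assertion follows from Theorem 2.4(ii) and Corollary 4.4. ∎

**Remark.** When $i=1$ and $j=l$, the weight $\mu$ is the one given by the explicit solution of the inequalities in [JM, 4.1], which is also the weight of [JM, 4.4, 4.6].

An arbitrary solution of those inequalities would not suffice. For block sizes $(4,2,2,4)$ they allow $\lambda+\rho=(4,3,2,1;\,3,2;\,2,1;\,3,2,1,0)$. This weight also satisfies (H) for the two middle blocks. By 4.3 there is a singular vector with symbol $f_{23}$, and it survives in the quantization $V(\lambda)$ of $Z_{14}$.

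**4.8.** For the last result we recall three general facts about $U=U(\mathfrak{sl}_n)$.

1. Every primitive ideal is the annihilator of a simple highest weight module [D].
2. For a simple highest weight module $L$, one has $\operatorname{Dim}(U/\operatorname{Ann}L)=2\operatorname{Dim}L$ [J].
3. If an ideal $J$ strictly contains a prime ideal $I$, then $\operatorname{Dim}(U/J)<\operatorname{Dim}(U/I)$ [BK, 3.6].

**Theorem.** *The annihilator of $V(\mu)$ is a maximal ideal of $U$.*

**Proof.** The ideal $I=\operatorname{Ann}V(\mu)$ is primitive by 4.7, hence prime. Let $J$ be a maximal ideal containing it. Then $J=\operatorname{Ann}L$ for a simple highest weight module $L$, which has the same central character as $V(\mu)$. By 4.7$(*)$,
$$\operatorname{Dim}(U/J)=2\operatorname{Dim}L\ge2\operatorname{Dim}V(\mu)=\operatorname{Dim}(U/I).$$
Therefore $J=I$. ∎

## Appendix: Index of notation

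- **1.2** $\mathfrak n,\ \mathfrak n^-,\ \mathfrak h,\ \mathcal O,\ \mathcal V,\ I(\overline{\mathcal V})$
- **2.1** $e_{ab},\ \rho,\ C_s,\ c_s,\ \prec,\ \operatorname{pos},\ P,\ \mathfrak p,\ \mathfrak l,\ \mathfrak m,\ \mathfrak m^-,\ x_{ba},\ \chi_s$
- **2.3** $\operatorname{row}$
- **2.4** $c,\ K,\ k,\ A_0,\ B_0,\ X,\ M(t),\ f_{ij},\ \gamma_{ij},\ Z_{ij}$
- **4.1** $e_{ab}(z),\ D^A_B(z)$
- **4.2** $N(\lambda),\ v_\lambda,\ D$, condition (H)
- **4.4** $V(\lambda)$
- **4.5** $\kappa$
- **4.6** $\operatorname{Dim},\ \operatorname{gr}L$
- **4.7** $\mu$

## References

[BHRR] T. Brüstle, L. Hille, C. M. Ringel and G. Röhrle, *The $\Delta$-filtered modules without self-extensions for the Auslander algebra of $k[T]/\langle T^n\rangle$*, Algebr. Represent. Theory **2** (1999), 295–312.

[BK] W. Borho and H. Kraft, *Über die Gelfand–Kirillov-Dimension*, Math. Ann. **220** (1976), 1–24.

[BS] E. Benlolo and Y. B. Sanderson, *On the hypersurface orbital varieties of $\mathfrak{sl}(N,\mathbb C)$*, J. Algebra **245** (2001), 225–246.

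[BX] Z. Bai and X. Xie, *Gelfand–Kirillov dimensions of highest weight Harish-Chandra modules for $SU(p,q)$*, Int. Math. Res. Not. (2019), 4392–4418.

[CL] R. W. Carter and G. Lusztig, *On the modular representations of the general linear and symmetric groups*, Math. Z. **136** (1974), 193–242.

[D] M. Duflo, *Sur la classification des idéaux primitifs dans l'algèbre enveloppante d'une algèbre de Lie semi-simple*, Ann. of Math. **105** (1977), 107–120.

[FJ1] Y. Fittouhi and A. Joseph, *Weierstrass sections for parabolic adjoint action in type $A$*, arXiv:2001.00447.

[FJ2] Y. Fittouhi and A. Joseph, *Parabolic adjoint action, Weierstrass sections and components of the nilfibre in type $A$*, arXiv:2106.14477.

[GP] A. M. Garsia and C. Procesi, *On certain graded $S_n$-modules and the $q$-Kostka polynomials*, Adv. Math. **94** (1992), 82–138.

[H] J. E. Humphreys, *Representations of semisimple Lie algebras in the BGG category $\mathcal O$*, Grad. Stud. Math. **94**, Amer. Math. Soc., 2008.

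[IU] M. Itoh and T. Umeda, *On central elements in the universal enveloping algebras of the orthogonal Lie algebras*, Compositio Math. **127** (2001), 333–359.

[J] A. Joseph, *Gelfand–Kirillov dimension for the annihilators of simple quotients of Verma modules*, J. London Math. Soc. (2) **18** (1978), 50–60.

[JM] A. Joseph and A. Melnikov, *Quantization of hypersurface orbital varieties in $\mathfrak{sl}_n$*, in *The orbit method in geometry and physics*, Progr. Math. **213**, Birkhäuser, 2003, 165–196; arXiv:math/0311467.

[Ma] H. Matumoto, *Homomorphisms between scalar generalized Verma modules of $\mathfrak{gl}(n,\mathbb C)$*, arXiv:1404.5347.

[O] T. Oshima, *A quantization of conjugacy classes of matrices*, Adv. Math. **196** (2005), 124–146.

[S1] N. Spaltenstein, *The fixed point set of a unipotent transformation on the flag manifold*, Proc. Kon. Nederl. Akad. Wetensch. **79** (1976), 452–456.

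[S2] N. Spaltenstein, *On the fixed point set of a unipotent element on the variety of Borel subgroups*, Topology **16** (1977), 203–204.

[SK] M. Sato and T. Kimura, *A classification of irreducible prehomogeneous vector spaces and their relative invariants*, Nagoya Math. J. **65** (1977), 1–155.

[St] R. Steinberg, *An occurrence of the Robinson–Schensted correspondence*, J. Algebra **113** (1988), 523–528.

[W] G. Williamson, *A reducible characteristic variety in type $A$*, arXiv:1405.3479.
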